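# A short proof of Cheng's theorem on the Fano surface of a $p$-bic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Cheng computed the cohomology of the structure sheaf of the surface of lines on a smooth $p$-bic threefold, and showed that its Picard scheme is smooth. His proof uses a degeneration to a nonnormal surface and modular representation theory. We prove the same theorem, uniformly in the prime $p$, from the Koszul complex on the Grassmannian.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. A *$p$-bic threefold* is a hypersurface $X\subset\mathbf P^4$ with equation
$$f=\sum_{i,j=0}^4a_{ij}x_i^px_j .$$
An example is the Fermat threefold of degree $p+1$. We write $b_i$ for $\ell$-adic Betti numbers, where $\ell\ne p$.

**Theorem** (Cheng). *Let $S$ be the Fano scheme of lines on a smooth $p$-bic threefold $X$. Then $S$ is a smooth connected projective surface, and*
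$$h^1(S,\mathcal O_S)=\tfrac12\,p(p-1)(p^2+1)=\tfrac12\,b_1(S),$$
$$h^2(S,\mathcal O_S)=\tfrac1{12}\,p(p-1)(5p^4-2p^2-5p-2).$$
*In particular, the Picard scheme of $S$ is smooth.*

### Previous work

This is the main theorem of [C3], and it first appeared in the thesis [C1]. For $p=2$ the threefold is a cubic, and the values $h^1=5$ and $h^2=10$ are classical [AK]. For $p>2$, the only proof I know is Cheng's, which has four parts.

1. It fibres $S$ over a curve and degenerates $S$ to a nonnormal surface $S_0$.
2. It computes $H^1(\mathcal O_{S_0})$ from the conductor, an action of $\boldsymbol\alpha_p$, and the modular representation theory of $\mathrm{SU}_3(p)$.
3. It uses a $\mathbf G_m$-equivariant family to identify the classes on $S_0$ that do not lift to $S$.
4. It compares the resulting upper bound with $b_1(S)$, which is computed in [C2] by Deligne–Lusztig theory.

### What is new

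The proof below needs none of these steps, and it assumes no result from [C1], [C2] or [C3].

We compute $H^1(S,\omega_S)$ from the Koszul resolution on the Grassmannian. This approach to Fano schemes goes back to Altman and Kleiman [AK]; see also [DM]. Cheng writes down the same resolution and uses it for Euler characteristics. The obstacle to going further is that its terms involve a Frobenius pullback, and Bott's theorem does not apply.

The new step is to replace these terms by ordinary symmetric powers, using differentiation of binary forms of degrees $p$ and $2p$. After that, only one differential in the spectral sequence matters. It is a restriction of the map
$$(g_0,\dots,g_4)\longmapsto\sum_j g_j\,\frac{\partial f}{\partial x_j},\qquad \deg g_j=p-3,$$
which is injective for degree reasons.

This computation occupies §§3–4. Lemma 1 and the Chern numbers in §5 are due to Cheng, and we reprove them. The lower bound for $b_1(S)$ in §5 is the classical cylinder map argument, familiar from cubics [CG].

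### Standard results used

We use Serre duality, Noether's formula, the exactness of the Koszul complex of a regular section, and the basic formalism of $\ell$-adic cohomology. We also use the following three facts.

* **(K)** *Kempf vanishing* [K]. In any characteristic, a globally generated line bundle on a variety of partial flags in a vector space has no higher cohomology.
* **(P)** For a smooth connected projective variety $Y$, the tangent space of $\operatorname{Pic}_Y$ at the origin is $H^1(Y,\mathcal O_Y)$, and $b_1(Y)=2\dim\operatorname{Pic}_Y$.
* **(H)** A smooth hypersurface of degree $d$ in $\mathbf P^4$ has $b_5=0$ and $b_3=\big((d-1)^5-(d-1)\big)/d$.

## 2. The surface of lines

Let $A_d$ be the space of forms of degree $d$ in $x_0,\dots,x_4$, with $A_d=0$ for $d<0$. Write
$$f=\sum_j y_j^p\,x_j,\qquad y_j=\sum_i a_{ij}^{1/p}x_i .$$
Since $\partial f/\partial x_j=y_j^p$, a common zero of the $y_j$ would be a singular point of $X$. Hence **$y_0,\dots,y_4$ is a basis of $A_1$.**

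Let $G$ be the six-dimensional Grassmannian of lines in $\mathbf P^4$, with tautological sequence
$$0\to U\to\mathcal O^{\oplus5}\to Q\to0,\qquad \operatorname{rk}U=2 .$$
Put $E=U^\vee$ and $\mathcal O(1)=\det E=\det Q$. Then
$$U\cong E(-1),\qquad T_G=Q\otimes E,\qquad \omega_G=\mathcal O(-5).$$
Write $E_a=\operatorname{Sym}^aE$, with $E_{-1}=0$. Throughout, $u,v$ denotes a local basis of $E$. A form of degree $a$ gives a section of $E_a$, and $S$ is by definition the zero scheme of the section $f$ of $E_{p+1}$.

Let $E'\subset E_p$ be the subbundle with local basis $u^p,v^p$. It is the Frobenius pullback of $E$, so $\det E'=\mathcal O(p)$. Multiplication identifies
$$N:=E'\otimes E$$
with the subbundle of $E_{p+1}$ spanned by $u^{p+1},u^pv,uv^p,v^{p+1}$. Therefore $S$ is the zero scheme of the section
$$s=\sum_j y_j^p\otimes x_j$$
of the rank four bundle $N$.

**Lemma 1.** *Every point of $X$ lies on a line contained in $X$. The scheme $S$ is smooth of pure dimension two, with $T_S\cong E(1-p)|_S$ and $\omega_S\cong\mathcal O_S(2p-3)$.*

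*Proof.* Let $[z]\in X$, and let $[w]$ range over a hyperplane not containing $[z]$. The line joining these points lies in $X$ if
$$\sum_j y_j(z)^px_j(w)=\sum_j y_j(w)^px_j(z)=f(w)=0 .$$
These are three homogeneous equations on $\mathbf P^3$, so they have a solution.

The $y_j$ generate $E$, so the map
$$\beta\colon\mathcal O^{\oplus5}\to E',\qquad (w_j)\mapsto\sum_j w_jy_j^p,$$
is surjective. Its restriction to $U$ is $s\in\operatorname{Hom}(U,E')$. On $S$ it therefore induces a surjection $\bar\beta\colon Q|_S\to E'|_S$. Taking determinants gives $\ker\bar\beta\cong\mathcal O_S(1-p)$.

The coordinates of $y_j^p$ in the basis $u^p,v^p$ are $p$-th powers, so their derivatives vanish. Hence the derivative of $s$ along $S$ is
$$\bar\beta\otimes\mathrm{id}_E\colon\ T_G|_S=(Q\otimes E)|_S\longrightarrow(E'\otimes E)|_S .$$
This map is surjective with kernel $E(1-p)|_S$, which proves the remaining claims. ∎

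## 3. Symmetric powers on the Grassmannian

Cohomology is taken on $G$ unless another space is indicated. In any characteristic, multiplication gives an exact sequence
$$0\to E_{a-1}(1)\to E_a\otimes E\to E_{a+1}\to0\qquad(a\ge0).\tag{1}$$
The first map sends $g\otimes(u\wedge v)$ to $gv\otimes u-gu\otimes v$.

**Lemma 2.** *Let $a\ge0$.*

*(a) If $b\ge-3$, then $E_a(b)$ and $E_a\otimes E(b)$ have no higher cohomology.*

*(b) The bundles $E_a(-3)$ and $E_a\otimes Q(-4)$ have no cohomology in any degree.*

*(c) The bundle $E_a(-4)$ has cohomology only in degree $3$. There are isomorphisms $H^3(E_a(-4))\cong A_{a-3}$ compatible with multiplication by forms.*

*Proof.* Let $P$ be the variety of flags (point, line) in $\mathbf P^4$, with projections $\pi\colon P\to G$ and $\rho\colon P\to\mathbf P^4$. Put $L=\rho^*\mathcal O_{\mathbf P^4}(1)$. Then $R\pi_*L^a=E_a$. For any bundle $\mathcal F$ on $G$, the projection formula gives
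$$H^j(E_a\otimes\mathcal F)=H^j(P,\,L^a\otimes\pi^*\mathcal F)=H^j\big(\mathbf P^4,\ \mathcal O_{\mathbf P^4}(a)\otimes R\rho_*\pi^*\mathcal F\big),$$
compatibly with multiplication by forms. We apply this in three cases.

If $\mathcal F=\mathcal O(b)$ with $b\ge0$, the middle group vanishes for $j>0$ by (K).

Next, $\rho$ is a $\mathbf P^3$-bundle. On a fibre, $\mathcal O(b)$ restricts to $\mathcal O_{\mathbf P^3}(b)$, which has no cohomology for $-3\le b\le-1$. The bundle $Q(-4)$ restricts to $T_{\mathbf P^3}(-5)$. This is Serre dual to $\Omega^1_{\mathbf P^3}(1)$, which has no cohomology by the Euler sequence. So $R\rho_*\pi^*\mathcal F=0$ for these four bundles $\mathcal F$. Together with (1), this proves (a) and (b).

Finally, the relative tangent bundle of $\rho$ is $\mathcal Hom(\pi^*U/L^{-1},\pi^*Q)$, so $\omega_\rho=L^3\otimes\pi^*\mathcal O(-4)$. Hence
$$R\rho_*\pi^*\mathcal O(-4)=\mathcal O_{\mathbf P^4}(-3)[-3].$$
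Since $\mathcal O_{\mathbf P^4}(a-3)$ has no higher cohomology, (c) follows. ∎

The long exact sequence gives the following consequence.

> **(∗)** The kernel of a surjection between two bundles listed in Lemma 2(a) has $H^j=0$ for all $j\ge2$.

The next lemma relates $E'$ to symmetric powers. It is a form of the Cartier sequence on $\mathbf P^1$.

**Lemma 3.** *There are exact sequences*
$$0\to E'\to E_p\to E_{p-2}(1)\to0,\tag{2}$$
$$0\to\operatorname{Sym}^2E'\to E_{2p}\to E_{2p-2}(1)\to\mathcal O(p)\to0,\tag{3}$$
*in which the first maps are the natural inclusions.*

*Proof.* Let $a$ be $p$ or $2p$. Differentiation of binary forms is an $\mathcal O_G$-linear map
$$E_a\to E_{a-1}\otimes E,\qquad g\mapsto \frac{\partial g}{\partial u}\otimes u+\frac{\partial g}{\partial v}\otimes v,$$
independent of the basis. By Euler's identity, its composite with multiplication sends $g$ to $ag=0$. By (1), it therefore factors through a map $\delta\colon E_a\to E_{a-2}(1)$. Explicitly,
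$$\delta(u^iv^{a-i})=i\,u^{i-1}v^{a-i-1}\otimes(u\wedge v),$$
where the right side is zero when $p\mid i$.

For $a=p$, the map $\delta$ is surjective and its kernel is spanned by $u^p,v^p$. This gives (2).

For $a=2p$, the kernel is spanned by $u^{2p},u^pv^p,v^{2p}$. The image is spanned by all monomials except $(uv)^{p-1}$. So the cokernel is a line bundle. Taking determinants shows that it is $\mathcal O(m)$ with
$$m=3p-p(2p+1)+p(2p-1)=p .$$
This gives (3). ∎

## 4. The computation of $h^1(\mathcal O_S)$

Put $K^i=(\wedge^iN)(-5)$. We have $\det N=\mathcal O(2p+2)$ and $N^\vee\cong N(-p-1)$. Hence
$$K^0=\omega_G,\qquad K^1\cong E'\otimes U(-4),\qquad K^3\cong N(p-4),\qquad K^4=\mathcal O(2p-3).$$
By Lemma 1, the section $s$ is regular and $K^4|_S\cong\omega_S$. So the Koszul complex
$$0\to K^0\to K^1\to K^2\to K^3\to K^4\to\omega_S\to0,\tag{4}$$
with differential $d(\xi)=\xi\wedge s$, is exact. We determine the groups $H^j(K^i)$ with $i+j\ge5$, and then one differential.

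### Step 1: the terms $K^0$, $K^3$ and $K^4$

By Lemma 2(a) and Serre duality, the only cohomology of $K^0$ is $H^6(K^0)=k$. By Lemma 2(a), $H^j(K^4)=0$ for $j\ge1$. By (2), $K^3$ is the kernel of a surjection
$$E_p\otimes E(p-4)\to E_{p-2}\otimes E(p-3).$$
So $H^j(K^3)=0$ for $j\ge2$, by (∗).

### Step 2: the term $K^1$

Tensor (2) with $U(-4)\cong E(-5)$ to get
$$0\to K^1\to E_p\otimes U(-4)\to E_{p-2}\otimes E(-4)\to0 .$$
By Lemma 2(b) and (1), the natural maps
$$E_p\otimes U(-4)\hookrightarrow E_p(-4)^{\oplus5},\qquad E_{p-2}\otimes E(-4)\twoheadrightarrow E_{p-1}(-4)$$
are isomorphisms on cohomology. Lemma 2(c) now shows that $H^j(K^1)=0$ for $j\ne3,4$, and gives an exact sequence
$$0\to H^3(K^1)\xrightarrow{\ \iota\ }A_{p-3}^{\oplus5}\to A_{p-4}\to H^4(K^1)\to0 .\tag{5}$$

The inclusion $E\cong U(1)\subset\mathcal O(1)^{\oplus5}$ sends $w$ to $(w\wedge x_j)_j$. So the first arrow of (5) is induced by the twist by $\mathcal O(-5)$ of the map
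$$\iota\colon N\to E_p(1)^{\oplus5},\qquad g\otimes w\mapsto\big(g\otimes(w\wedge x_j)\big)_j .$$

### Step 3: the term $K^2$

Define
$$\mu\colon\wedge^2N\to E_{2p}(1),\qquad (g\otimes w)\wedge(g'\otimes w')\mapsto gg'\otimes(w\wedge w').$$
Its image is $(\operatorname{Sym}^2E')(1)$. Let $n_1,\dots,n_4$ be the basis $u^p\otimes u,\ u^p\otimes v,\ v^p\otimes u,\ v^p\otimes v$ of $N$. Then $\ker\mu$ has basis
$$n_1\wedge n_3,\qquad n_2\wedge n_4,\qquad n_1\wedge n_4+n_2\wedge n_3 .$$

Let $D=\ker\big(E\otimes E\to\mathcal O(1)\big)$. It has basis $u\otimes u,\ v\otimes v,\ u\otimes v+v\otimes u$. Consider the map
$$\det E'\otimes D\to\wedge^2N,\qquad (g\wedge g')\otimes\sum w\otimes w'\ \mapsto\ \sum(g\otimes w)\wedge(g'\otimes w').$$
It is well defined, because on each basis element of $D$ the right side vanishes when $g=g'$. It carries the basis of $D$, tensored with $u^p\wedge v^p$, to the basis of $\ker\mu$ above. So $\ker\mu\cong D(p)$, including when $p=2$.

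Now twist by $\mathcal O(-5)$ and use (3). The kernel and cokernel of $\mu\colon K^2\to E_{2p}(-4)$ are the kernels of the surjections
$$E\otimes E(p-5)\to\mathcal O(p-4)\qquad\text{and}\qquad E_{2p-2}(-3)\to\mathcal O(p-4),$$
respectively. Since $p-5\ge-3$, both have $H^j=0$ for $j\ge2$, by (∗). Therefore $\mu$ is an isomorphism on $H^j$ for $j\ge3$. By Lemma 2(c),
$$\mu\colon H^3(K^2)\xrightarrow{\ \sim\ }A_{2p-3},\qquad H^j(K^2)=0\quad\text{for } j\ge4.\tag{6}$$

### Step 4: the map $d\colon H^3(K^1)\to H^3(K^2)$ is injective

For a local section $g\otimes w$ of $N$,
$$\mu\big((g\otimes w)\wedge s\big)=\sum_j y_j^p\,g\otimes(w\wedge x_j).$$
Thus $\mu\circ d=\sigma\circ\iota$ as maps of sheaves, where $\sigma(g_0,\dots,g_4)=\sum_j y_j^pg_j$. By Lemma 2(c), the map induced by $\sigma$ on $H^3$ is
$$A_{p-3}^{\oplus5}\to A_{2p-3},\qquad(g_j)\mapsto\sum_j y_j^pg_j .$$
This map is injective: the $y_j$ are coordinates, and no monomial of degree $2p-3$ in them is divisible by two different $y_j^p$. By (5), $\iota$ is also injective on $H^3$. Hence so is $d$.

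### Step 5: conclusion

The resolution (4) gives a spectral sequence with first page $H^j(K^i)$, converging to $H^{i+j-4}(S,\omega_S)$. By Steps 1–3, the only terms with $i+j\ge5$ that can be nonzero are
$$H^4(K^1),\qquad H^3(K^2),\qquad H^6(K^0)=k .$$

Every differential strictly increases $i$ and increases $i+j$ by one. So all differentials leaving these three terms vanish. Since $H^j(K^0)=0$ for $j<6$, the only differential entering one of them that can be nonzero is the injection of Step 4.

By Serre duality, $h^0(\mathcal O_S)=h^2(\omega_S)=1$, so $S$ is connected. Using (5) and (6), we also get
$$
\begin{aligned}
h^1(\mathcal O_S)=h^1(\omega_S)&=h^3(K^2)-h^3(K^1)+h^4(K^1)\\
&=\dim A_{2p-3}-5\dim A_{p-3}+\dim A_{p-4}\\
&=\binom{2p+1}4-5\binom{p+1}4+\binom p4\\
&=\frac{p(p-1)}{24}\Big(4(4p^2-1)-5(p+1)(p-2)+(p-2)(p-3)\Big)\\
&=\tfrac12\,p(p-1)(p^2+1).
\end{aligned}\tag{7}
$$

## 5. End of the proof

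### The first Betti number and the Picard scheme

Let $Z\subset P$ be the universal line over $S$, with projections $\pi\colon Z\to S$ and $\rho\colon Z\to X$. By Lemma 1, $\rho$ is a surjective morphism of smooth projective threefolds. Since $\rho_*\rho^*=\deg\rho$, the map $\rho^*$ is injective on $\mathbf Q_\ell$-cohomology. We suppress Tate twists.

Let $\eta\in H^2(Z)$ be the pullback of the hyperplane class of $X$. For $\alpha\in H^3(X)$, the projective bundle formula gives a unique decomposition
$$\rho^*\alpha=\pi^*\gamma_3+\eta\cdot\pi^*\gamma_1,\qquad\gamma_i\in H^i(S).$$
Suppose that $\gamma_1=0$. Then $\eta\cdot\pi^*\gamma_3=\eta\cdot\rho^*\alpha$ lies in $\rho^*H^5(X)$, which is zero by (H). The projective bundle formula gives $\gamma_3=0$, and hence $\alpha=0$.

So $\alpha\mapsto\gamma_1$ is injective, and $b_3(X)\le b_1(S)$. By (H), (P) and (7),
$$p(p-1)(p^2+1)=b_3(X)\le b_1(S)=2\dim\operatorname{Pic}_S\le2h^1(\mathcal O_S)=p(p-1)(p^2+1).$$
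Equality holds throughout. Thus $h^1(\mathcal O_S)=\frac12b_1(S)$. Moreover, the group scheme $\operatorname{Pic}_S$ has the same dimension as its tangent space at the origin, so it is smooth.

### The second cohomology group

Put $h=c_1(E)$ and $e=c_2(E)$. For $m=1,2,3$, the class $e^m$ is represented by the Grassmannian of lines in a $\mathbf P^{4-m}$. In the Plücker embedding, these are a quadric fourfold, a plane and a point. So on $G$,
$$eh^4=2,\qquad e^2h^2=1,\qquad e^3=1 .$$

If $t_1,t_2$ are the Chern roots of $E$, then those of $N$ are the four classes $pt_i+t_j$. Hence
$$[S]=c_4(N)=(p+1)^2\,e\,\big(ph^2+(p-1)^2e\big),$$
and therefore
$$\int_Sh^2=(p+1)^2(p^2+1),\qquad\int_Se=(p+1)^2(p^2-p+1).$$

By Lemma 1, $c_1(T_S)=(3-2p)h$ and $c_2(T_S)=e+(p-1)(p-2)h^2$. Noether's formula gives
$$12\chi(\mathcal O_S)=\int_S\big((5p^2-15p+11)h^2+e\big)=(p+1)^2(5p^4-15p^3+17p^2-16p+12).$$
Finally, $h^2(S,\mathcal O_S)=\chi(\mathcal O_S)-1+h^1(S,\mathcal O_S)$. With (7), this gives
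$$12\,h^2(S,\mathcal O_S)=5p^6-5p^5-2p^4-3p^3+3p^2+2p=p(p-1)(5p^4-2p^2-5p-2).$$
This completes the proof of the Theorem. ∎

**Remark.** Let $R=k[x_0,\dots,x_4]/(y_0^p,\dots,y_4^p)$ be the Jacobian ring of $f$. The second line of (7) says that
$$h^1(\mathcal O_S)=\dim R_{2p-3}+\dim R_{p-4}.$$
The right side is Griffiths' expression for $h^{2,1}+h^{3,0}$ of a smooth complex threefold of degree $p+1$ in $\mathbf P^4$. This explains why the count comes out to exactly $\frac12b_3(X)$.
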